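\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{\Large\bf Smooth non-integrability of symplectic point vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

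\begin{abstract}
We prove that the system of $N\ge4$ symplectic point vortices in $\R^{2m}$, $m\ge2$, with arbitrary nonzero strengths has no complete set of $C^\infty$ integrals in involution on its real phase space. (If the total strength is zero, integrals are taken to be translation invariant.) More precisely, we construct a set of quasi-periodic motions of positive measure on which any $mN$ smooth commuting integrals, even locally defined ones, are dependent. The bound on $N$ is sharp.
\end{abstract}

\bigskip

The motion of three point vortices in the plane was integrated in the nineteenth century, and in 1980 S.~Ziglin \cite{Zig} showed that a restricted problem of four vortices is not integrable. The same question arises in every even dimension. B.~Khesin \cite{Kh} developed the Hamiltonian formalism for the symplectic fluids of D.~Ebin \cite{Eb} and introduced their point vortices. These are points of $\R^{2m}$ interacting through the Newtonian potential of that space. He proved that two such vortices are completely integrable, and conjectured that for $m>1$ Arnold--Liouville integrability fails from $N=3$ on.

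The aim of this paper is to settle the question in the class of $C^\infty$ integrals, where the threshold is $N=4$. We have found no non-integrability results for $m>1$ in the literature. For $m=1$ the classical proofs \cite{Zig,KC,CMNO} split separatrices and need some of the strengths to be small; see the survey \cite{MV}. Arguments in complex time, such as differential Galois theory, need no small parameter, but they only exclude integrals which continue to the complex domain. Here the strengths are arbitrary and fixed, and the integrals are merely smooth functions near one real trajectory.

The proof has three parts. First, we construct invariant tori by adding distant vortices one at a time, in the spirit of K.~Khanin's work in the plane \cite{Kha}. Second, we show that smooth integrability near these tori would persist when the last vortex is sent to infinity. This reduces the problem to $N=4$. Finally, for $N=4$ integrability would force the time-averaged vorticity of a periodic motion of three vortices to be invariant under a two-dimensional group of rotations. This is impossible, since that vorticity is carried by curves.

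The second part is akin to the dichotomies of R.~P\'erez-Marco \cite{PM} for Birkhoff normal forms, and of M.-C.~Arnaud, J.~Massetti, A.~Sorrentino and C.~Fierobe \cite{AMS,FS} for periodic tori of twist maps. It uses tori with complex frequencies, which were studied for standard-like maps in \cite{CMS}. The last part starts from Poincar\'e's argument on the destruction of resonant tori \cite{Po}.

\section{Symplectic point vortices and their integrals}

Throughout the paper $m\ge2$ and $a=m-1$. After a rescaling of time, the equations of \cite{Kh} for distinct vortices $z_1,\dots,z_N\in\C^m=\R^{2m}$ of strengths $\Gamma_j\in\R\setminus\{0\}$ read
\begin{equation}\label{vort}
\Gamma_j\dot z_j=i\,\frac{\partial H}{\partial\bar z_j},\qquad
H=H_N=\sum_{j<k}\Gamma_j\Gamma_k|z_j-z_k|^{-2a}.
\end{equation}
The symplectic form is $d\vartheta$, where $\vartheta=\sum\Gamma_j\Im(z_j^*dz_j)$. Superscripts will denote coordinates in $\C^m$. The system is invariant under translations and under $U(m)$. The corresponding integrals are the momentum $\sum\Gamma_jz_j$ and the Hermitian matrix $M=\sum\Gamma_jz_jz_j^*$.

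We call the system \emph{neutral} if $\sum\Gamma_j=0$. Then the $2m$ components of the momentum commute. \emph{In the neutral case trajectories are considered modulo translations, and integrals are required to commute with the momentum}, i.e.\ to be translation invariant. In all other cases no symmetry of the integrals is assumed.

\begin{defn}
The system \eqref{vort} is \emph{completely integrable} if it has $mN$ first integrals of class $C^\infty$ which are in involution and are independent almost everywhere.
\end{defn}

\begin{thm}\label{main}
Let $m\ge2$, $N\ge4$, and let the strengths be any nonzero real numbers. The phase space contains an invariant set $\mathcal K$ of positive Lebesgue measure with the following properties.

a) Every trajectory in $\mathcal K$ is quasi-periodic.

b) Let $z\in\mathcal K$, and let $F_1,\dots,F_{mN}$ be $C^\infty$ first integrals in involution, defined near the closure of the trajectory of $z$. Then $dF_1\wedge\dots\wedge dF_{mN}=0$ at $z$.
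\end{thm}

\begin{cor}
For $m\ge2$ and $N\ge4$ the system \eqref{vort} is not completely integrable. This remains true if the integrals need only be defined on an invariant open set of full measure. In particular, it has no complete set of real-analytic or real-meromorphic integrals in involution.
\end{cor}

Indeed, the closure of a quasi-periodic trajectory is a minimal set, so it lies in every invariant open set that it meets.

\begin{remark}
The bound $N\ge4$ is sharp, so the conjecture of \cite{Kh} does not hold for $N=3$. This follows from the standard Gelfand--Tsetlin construction \cite{GS2}. Number the vortices so that $\Gamma_1+\Gamma_2\ne0$.

If the system is not neutral, split off the center of vorticity $c$, which gives $m$ integrals $|c^k|^2$. Let $M^{(k)}$ be the upper left $k\times k$ corner of $M$, computed relative to $c$. The $2m-1$ integrals $\tr M^{(k)}$, $k\ge1$, and $\tr (M^{(k)})^2$, $k\ge2$, commute. Those with index $k$ involve only the first $k$ coordinates of the vortices, and they are generically independent as functions of the $k$th coordinates. Finally, $H$ is independent of them. Indeed, the connected group of complex linear substitutions of the three vortices which preserve $c$ and $M$ does not preserve the collision set, hence does not preserve $H$.

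In the neutral case take $H$, the $2m$ components of the momentum, and the $m-1$ functions $|f_l^*(z_2-z_1)|^2$. Here the $f_l$ are real-polynomial functions of the momentum which generically form an orthogonal basis of its Hermitian complement.
\end{remark}

\section{Integrability near a KAM torus}

In this section $H$ is a real-analytic Hamiltonian on an exact symplectic analytic manifold $Y$ of dimension $2d$. Angle brackets denote averages over a torus. For $\om\in\C^d$ we write $\om\in DC(\alpha,\tau)$ if $|k\cdot\om|\ge\alpha|k|^{-\tau}$ for all $k\in\Z^d\setminus\{0\}$, and we call such vectors Diophantine.

\begin{defn}
A \emph{KAM torus} is an analytically embedded invariant torus $T\cong\T^d$ carrying the flow $\dot\theta=\om$ with Diophantine $\om$, such that every bounded solution of the linearized equation along $T$ is tangent to $T$. It is \emph{integrable} if near $T$ there are $d$ smooth integrals in involution which are independent on $T$.

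A \emph{KAM family} is a family of KAM tori $T_\om$ whose frequencies $\om$ run over a compact set $A\subset\R^d\cap DC(2\alpha,\tau_0)$ of positive measure, and whose parametrizations are continuous in $\om$ in the $C^\infty$ topology.
\end{defn}

An invariant $d$-torus with a nonresonant linear flow is Lagrangian, since the restriction of the symplectic form is both constant and exact. The condition on bounded solutions is Kolmogorov's nondegeneracy condition in an invariant form.

\begin{lem}\label{restr}
Let $Y$ be an invariant symplectic submanifold of a Hamiltonian system with $d'\ge d$ degrees of freedom, and let $T\subset Y$ be a KAM torus. Suppose that near $T$ the ambient system has $d'$ smooth integrals in involution, independent at some point of $T$. Then a neighborhood of $T$ in $Y$ has smooth coordinates $(\theta,\om)$ in which $\dot\theta=\om$, $\dot\om=0$. In particular, $T$ is integrable in $Y$.
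\end{lem}

\begin{proof}
Let $F=(F_1,\dots,F_{d'})$ be the integrals and $X_i$ their Hamiltonian fields. The flow on $T$ is minimal, so $F$ is constant and of maximal rank on $T$. The fields $\partial/\partial\theta_j$ on $T$ are preserved by the flow, hence have constant coefficients in the frame $X_i$. After a linear change of $F$ we have $X_j=\partial/\partial\theta_j$ on $T$ for $j\le d$.

As in the Arnold--Liouville theorem (cf.\ \cite{Ne}), apply the joint flow of the $X_i$ to a local section of $F$, and continue the $d$ periods to nearby levels by the implicit function theorem. This gives coordinates $(\theta,\xi,F)$ near $T$, with $\theta\in\T^d$ and small $\xi\in\R^{d'-d}$, in which $\dot\theta$ and $\dot\xi$ depend only on $F$.

Since $Y$ is symplectic and $X_1,\dots,X_d$ are tangent to $T$, the functions $c=(F_1,\dots,F_d)|_Y$ are independent along $T$. So $(\theta,c)$ are coordinates on $Y$, and the flow is $(\theta,c)\mapsto(\theta+t\om(\theta,c),c)$, where $\om$ is a first integral. By nondegeneracy $\partial\om/\partial c$ is invertible. Hence $\om$ is nonresonant at a dense set of points. The trajectory of such a point is dense in its torus $c=\mathrm{const}$, so $\om$ is constant on that torus. By continuity $\om=\om(c)$ everywhere, and all these tori are Lagrangian. Thus the components of $\om$ commute.
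\end{proof}

\subsection*{Tori with complex frequencies}

Let $T$ be a KAM torus of frequency $\om_0$. After one step of averaging, there are analytic symplectic coordinates with $T=\{I=0\}$ and
$$H(x,I)=\mathrm{const}+\om_0\cdot I+\tfrac12QI\cdot I+O(|I|^3),$$
where $Q$ is constant and invertible. Let $W$ be holomorphic and small on a fixed complex neighborhood of $T$; it need not be real. The Legendre transform $L(x,\dot x)$ of $H+W$ is holomorphic near $\T^d\times\{\om_0\}$, and $L_{\dot x\dot x}$ is close to $Q^{-1}$. Invariant tori $(x,\dot x)=(u(\theta),Du(\theta))$ of frequency $\om$ are the solutions of
$$\E(u):=D\big(L_{\dot x}(u,Du)\big)-L_x(u,Du)=0,\qquad D=\om\cdot\partial_\theta .$$
We always require $u-\id$ to be periodic with zero mean. The equation makes sense for complex $\om$, and the scheme of D.~Salamon and E.~Zehnder \cite{SZ} still applies, as we now check. Let $\|\cdot\|_\sigma$ be the $C^{k_0}$ norm on $|\Im\theta|\le\sigma$, where $k_0=k_0(d,\tau)$ is large.

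\begin{lem}\label{kam}
Given $\tau$, there are $b,\eta>0$ such that the following holds whenever $0<\sigma\le\eta$, $|W|\le\eta$, $|\om-\om_0|\le\eta$ and $\om\in DC(\sigma,\tau)$.

a) Let $u$ be holomorphic, $\|u-\id\|_\sigma\le\eta$, and $e:=\sup_{|\Im\theta|\le\sigma}|\E(u)|\le\sigma^{2b}$. Then there is a holomorphic solution $\tilde u$ with $\|\tilde u-u\|_{\sigma/2}\le\sigma^{-b}e$. It is real for real data, and it inherits from $(u,\om,W)$ continuous or holomorphic dependence on parameters.

b) Two smooth solutions with $\|u-\id\|_0\le2\eta$ and $\|\tilde u-u\|_0\le\sigma^b$ coincide.
\end{lem}

\begin{proof}
Put $U=\partial_\theta u$, $\Pi=\partial_\theta\big(L_{\dot x}(u,Du)\big)$, $\mathsf a=U^TL_{\dot x\dot x}U$ and $\mathsf b=U^T\Pi-\Pi^TU$. Differentiation gives
\begin{gather}
U^Td\E(u)[Uh]=D(\mathsf aDh)+\mathsf bDh+U^T(\partial_\theta\E)h,\label{lin}\\
D\mathsf b=U^T\partial_\theta\E-(\partial_\theta\E)^TU,\qquad
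\langle\mathsf b\rangle=0,\qquad\langle U^T\E\rangle=0.\notag
\end{gather}
The matrix $\mathsf a^{-1}$ is close to $Q$, and $\langle U\rangle$ is the unit matrix. So for $\langle g\rangle=0$ the problem $D(\mathsf aDh)=g$, $\langle Uh\rangle=0$ has a unique solution, obtained by inverting $D$ twice. Only the lower bound for $|k\cdot\om|$ enters its estimates.

a) Take $g=-U^T\E$ and replace $u$ by $u+Uh$. On a strip narrower by $\rho\le\sigma$, the correction has $C^{k_0}$ norm at most $\rho^{-b_0}e$. By the identities above, the new error is at most $\rho^{-b_0}e^2$. Here $b_0$ is a constant. Iterate with $\rho_j=2^{-j-2}\sigma$. The numbers $E_j=\rho_{j+1}^{-b_0}e_j$ bound the corrections and satisfy $E_{j+1}\le E_j^2$. For large $b$ the iteration therefore converges, uniformly in all data.

b) Write $\tilde u=u+Uh$. Now $\mathsf b=0$, so $D(\mathsf aDh)$ equals a Taylor remainder quadratic in $h$. For some $l=l(d,\tau)$, interpolation gives
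$$\|h\|_{C^0}\le C\sigma^{-2}\|h\|_{C^l}^2\le C'\sigma^{-2}\|h\|_{C^0}\|h\|_{C^{2l}}.$$
If $k_0>2l$ and $b$ is large, this forces $h=0$.
\end{proof}

Now let $H_\mu$ be a real-analytic family with $H_{\mu_0}=H$, and let $T=T_{\om_0}$ belong to a KAM family. Fix $\tau>\tau_0+d$, and decrease $\alpha$ so that $\alpha\le\eta$. Apply the lemma to $u=\id$ with $\sigma=\alpha$. We obtain solutions $u(\theta,\om,\mu)$, as close to $\id$ as we wish, for all complex $\om\in DC(\alpha,\tau)$ near $\om_0$ and all complex $\mu$ near $\mu_0$. They are continuous in $(\om,\mu)$ and holomorphic in $\mu$.

Intersect $A$ with a small closed ball around $\om_0$, and let $\mathcal B$ be a small real ball around $\mu_0$. For $(\om,\mu)\in A\times\mathcal B$ we get real tori $T_{\om,\mu}$, and $T_{\om,\mu_0}=T_\om$ by uniqueness.

\begin{cor}\label{meas}
The $T_{\om,\mu}$ are KAM tori. For each $\mu\in\mathcal B$, their union over a compact set of $\om\in A$ of positive measure has positive measure.
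\end{cor}

\begin{proof}
By the computation \eqref{lin}, solutions of the linearized equation are of the form $Uh(t)$ with $\mathsf a\dot h=\mathrm{const}$. Since $\langle\mathsf a^{-1}\rangle$ is invertible, a bounded $h$ is constant.

Next, $\partial\E/\partial\om$ vanishes at $(\id,\om_0,\mu_0)$. Use $u(\cdot,\om,\mu)$ as an approximate solution for another frequency in $A$. Lemma \ref{kam} then shows that $u$ is Lipschitz in $\om$ for the norm $\|\cdot\|_0$, with a constant which is small if $A$ and $\mathcal B$ are small. So $(\theta,\om)\mapsto(u,Du)$ is bi-Lipschitz.
\end{proof}

\subsection*{Continuation of integrability}

\begin{thm}\label{dich}
One of the following holds.

a) For almost every $\mu\in\mathcal B$, none of the tori $T_{\om,\mu}$, $\om\in A$, is integrable.

b) There are $\om_1\in A$, a ball $B\subset\R^d$ centered at $\om_1$, and a real-analytic map $K:\T^d\times B\times\mathcal B\to Y$ such that $K(\theta+t\om,\om,\mu)$ is a trajectory of $H_\mu$ for all $(\theta,\om,\mu)$. Moreover, $K(\cdot,\cdot,\mu_0)$ is a diffeomorphism onto a neighborhood of $T_{\om_1}$, so $T_{\om_1}$ is integrable.
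\end{thm}

\begin{proof}
For fixed $\mu$, integrability is an open condition on $\om\in A$. So if a) fails, a countable dense subset of $A$ contains a point $\om_1$ such that $T_{\om_1,\mu}$ is integrable for a non-null set of $\mu$.

\emph{Step 1: Diophantine circles.} Let $V_\varrho$ be the set of $v\in\R^d$ with $0<|v|<\varrho$ and $\om_1\pm v\in DC(\alpha,\tau)$. A vector $k$ can violate this condition only if $\varrho|k|\ge\alpha|k|^{-\tau_0}$. It then excludes a fraction $O(\alpha|k|^{-\tau-1}/\varrho)=O(|k|^{\tau_0-\tau})$ of the ball. The sum of these fractions tends to zero with $\varrho$, so every $V_\varrho$ has positive measure.

For $v\in V_\varrho$ and $|\zeta|=1$ we have $\om_1+\zeta v\in DC(\alpha,\tau)$, because $|k\cdot(\om_1+\zeta v)|$ is minimal at $\zeta=1$ or $\zeta=-1$. For $|\zeta|\le1$, multiplying by $\bar\zeta$ and taking the imaginary part gives
\begin{equation}\label{disc}
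\om_1+\zeta v\in DC(2\alpha|\Im\zeta|,\tau).
\end{equation}

\emph{Step 2: filling in the circles.} Fix $\mu$ for which $T_{\om_1,\mu}$ is integrable. Lemma \ref{restr} gives a $C^\infty$ family of solutions $u^*(\theta,\om)$ for all real $\om$ near $\om_1$, with $u^*(\cdot,\om_1)=u(\cdot,\om_1,\mu)$. We claim that for some $\varrho=\varrho(\mu)\le\alpha$, all $v\in V_\varrho$ and all real $\theta$, the function $u(\theta,\om_1+\zeta v,\mu)$ extends holomorphically from $|\zeta|=1$ to the disc. We also claim that the extension equals $u^*(\theta,\om_1+\zeta v)$ for real $\zeta$.

Cut off $u^*-\id$ outside a neighborhood of $\om_1$ and extend it periodically in $\om$. Truncate its Fourier series in $(\theta,\om)$ at order $1/\sigma$, and call the result $u_\sigma-\id$. Near $\om_1$, every derivative of $u_\sigma$ is bounded uniformly in $\sigma$ for $|\Im\theta|,|\Im\om|\le\sigma$. On the real domain $u_\sigma-u^*=O(\sigma^\infty)$ with all derivatives. By Taylor's formula, $\E(u_\sigma)=O(\sigma^\infty)$ for $|\Im\theta|,|\Im\om|\le\sigma$.

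Let $\zeta$ be a non-real point of the closed disc, and let $|v\Im\zeta|<\sigma<2|v\Im\zeta|$. If $\varrho$ is small, then by \eqref{disc} Lemma \ref{kam}a) applies to $u_\sigma(\cdot,\om_1+\zeta v)$. It gives a solution $\hat u(\zeta)$ at distance $O(\sigma^\infty)$. The solutions for two admissible values of $\sigma$ differ by $O(\sigma^\infty)$, so they coincide by Lemma \ref{kam}b). Hence $\hat u$ is holomorphic off the real axis. Moreover,
$$\|\hat u(\zeta)-u^*(\cdot,\om_1+v\Re\zeta)\|_0\le C|v\Im\zeta|.$$
So $\hat u$ extends continuously across the diameter, and it is holomorphic by Morera's theorem. On the unit circle, both $\hat u$ and $u$ tend to $u(\cdot,\om_1,\mu)$ as $v\to0$. For small $\varrho$ they coincide, by Lemma \ref{kam}b) with $\sigma=\alpha$. The claim is proved.

\emph{Step 3: continuation in $\mu$.} A single small $\varrho$ works for a non-null set of $\mu$. For $v\in V_\varrho$ put
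$$c_k(\theta,v,\mu)=\frac1{2\pi i}\oint_{|\zeta|=1}u(\theta,\om_1+\zeta v,\mu)\,\zeta^{-k-1}d\zeta .$$
These functions are holomorphic in $(\theta,\mu)$ on a fixed domain, and they are uniformly bounded for $k\ne0$. For $\mu$ in our non-null set and real $\theta$, Step 2 gives $c_k=0$ for $k<0$ and $c_k=(v\cdot\partial_\om)^ku^*(\theta,\om_1)/k!$ for $k\ge0$.

Thus $c_k$ is the restriction to $V_\varrho$ of a homogeneous polynomial of degree $k$. This property is expressed by linear interpolation identities among finitely many values of $c_k$. By the uniqueness theorem, it holds for all $(\theta,\mu)$, and so does the vanishing for $k<0$.

The Remez inequality \cite{BG} states that the maximum of a polynomial of degree $k$ on a ball is at most $C^k$ times its supremum on a given subset of positive measure. Hence $|c_k|\le(C'|v|)^k$ for $k\ge1$ and all $v\in\C^d$. The series $\sum_{k\ge0}c_k$ therefore converges near $v=0$ to a holomorphic function of $(\theta,v,\mu)$. For small $v\in V_\varrho$ it equals $u(\theta,\om_1+v,\mu)$. These $v$ have positive measure, so the sum solves $\E=0$ for all small $v$ and is real for real data. This defines $K$.

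Finally, for $v\ne0$ the solution $t\,\partial_\theta K\,v+\partial_\om K\,v$ of the linearized equation is unbounded. So $\partial_\om K\,v$ is not tangent to the torus, and $K(\cdot,\cdot,\mu_0)$ is a diffeomorphism for small $B$.
\end{proof}

\section{Hamiltonian reduction for a distant vortex}

Put $S_n=\Gamma_1+\dots+\Gamma_n$. Changing the signs of all strengths reverses time, so we may assume that
\begin{equation}\label{order}
\Gamma_1\ge\dots\ge\Gamma_N,\qquad\Gamma_2>0,\qquad S_n>0\ \text{ for } n<N.
\end{equation}
Indeed, make $S_N\ge0$, and change the signs again if only one strength is then positive.

For $S_n\ne0$, let $E_n$ be the space of configurations of the first $n$ vortices with $\sum\Gamma_jz_j=0$. The Jacobi vectors $w_l=z_{l+1}-S_l^{-1}\sum_{j\le l}\Gamma_jz_j$, $l<n$, are coordinates on $E_n$, and
$$\vartheta=\sum\gamma_l\Im(w_l^*dw_l),\quad M_n=\sum\gamma_lw_lw_l^*,\quad z_j=\sum_lb_{jl}w_l,\quad\frac1{\gamma_l}=\frac1{S_l}+\frac1{\Gamma_{l+1}}.$$
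Here $b_{jl}=-\Gamma_{l+1}/S_{l+1}$ for $j\le l$, $b_{l+1,l}=S_l/S_{l+1}$, and $b_{jl}=0$ for $j>l+1$.

Let $r=\min(n-1,m)$. Denote by $Y_n\subset E_n$ the set where $M_n=\diag(\ka_1,\dots,\ka_r,0,\dots,0)$ with distinct nonzero $\ka_i$. These configurations lie in $\C^r$. The set $Y_n$ is the symplectic cross-section \cite{GS1} for the action of $U(r)$. It is an analytic symplectic submanifold, preserved by the flow of every $U(m)$-invariant function. The stabilizer of $M_n$ is $\T^r\times U(m-r)$. Its second factor acts trivially on $Y_n$, and its first factor is generated by the integrals $\ka_i$. A KAM torus in $Y_n$ is $\T^r$-invariant, because it is Lagrangian and $\ka$ is constant on it.

\subsection*{Adding one vortex}

Let $2\le n<N$, and write $w=w_n$, $\gamma=\gamma_n$. Modulo translations, the phase space of $n+1$ vortices is $E_n\times\C^m$, and
$$H_{n+1}=H_n(z)+W,\qquad W=\Gamma_{n+1}\sum_{j\le n}\Gamma_j|w-z_j|^{-2a}.$$
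If $S_{n+1}\ne0$, this space is $E_{n+1}$. Otherwise $n+1=N$ and $1/\gamma=0$, and we speak of the \emph{neutral step}. In that case $w$ is a multiple of the momentum, and it is a parameter in a Hamiltonian system on $E_n$.

Let $q=\min(n,m)$, and put $\ka_q=0$ if $q=r+1$. Fix a KAM torus $T\subset Y_n$. Our parameter is $\mu=(\eps,\la')$, where $\la'=(\la_2,\dots,\la_q)$. It varies near a point $\mu_0=(0,\la'_0)$ such that the entries of $\la'_0$ are nonzero and strictly interlace the values of $\ka_1,\dots,\ka_q$ on $T$. For $y\in Y_n$ near $T$ define $w(y,\mu)\in\R^q\subset\C^m$ by
\begin{equation}\label{w}
w^i=\frac1\eps\sqrt{p_i\Big(1-\frac{\eps^2\ka_i}\gamma\Big)},\qquad
p_i=\frac{\prod_{l\ge2}(\ka_i-\la_l)}{\prod_{l\ne i}(\ka_i-\ka_l)}>0 .
\end{equation}
Partial fractions give $\sum p_i=1$ and
\begin{equation}\label{norm}
\sum(w^i)^2=\eps^{-2}+\gamma^{-1}\Big(\sum_{l\ge2}\la_l-\sum\ka_i\Big).
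\end{equation}
They also show that the roots of $\sum(w^i)^2/(x-\ka_i)=1/\gamma$ are $\la_2,\dots,\la_q$ and, if $1/\gamma\ne0$, the number $\la_1:=\gamma/\eps^2$. These roots are the eigenvalues of $\diag\ka+\gamma ww^T$. In the neutral step they are the eigenvalues of the compression of $\diag\ka$ to $w^\perp$.

Let $O$ be the real orthogonal matrix whose rows are the normalized vectors $(1-\eps^2\diag\ka/\gamma)^{-1}w$ and $(\la_l-\diag\ka)^{-1}w$, $l\ge2$. Put
$$\Psi(y,\la,\varphi)=\diag(e^{i\varphi_1},\dots,e^{i\varphi_q})\,O\cdot(y,w(y,\mu)).$$
In the neutral step we fix $\eps$, set $\varphi_1=0$, and let $\la$ mean $\la'$. There $Y_{n+1}$ will mean the set of pairs $(z,e_1/\eps)$ for which the compression of $M_n$ to $e_1^\perp$ has the form $\diag(\la',0)$. This set is invariant, by the $U(m-1)$ symmetry.

\begin{prop}\label{red}
a) For $\eps>0$ the pairs $(y,\mu)$ are coordinates on an open subset of $(E_n\times\C^m)/U(m)$.

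b) The map $\Psi$ is an open embedding into $Y_{n+1}$, and $\Psi^*\vartheta=\vartheta|_{Y_n}+\la\cdot d\varphi$. Thus $\mu$ is conserved, $\dot\varphi=\partial H_\mu/\partial\la$, and $y$ moves in $Y_n$ with the Hamiltonian
$$H_\mu(y)=H_n(y)+W(y,w(y,\mu)).$$

c) The family $H_\mu$ is analytic at $\mu_0$, and $H_\mu=H_n$ for $\eps=0$.
\end{prop}

\begin{proof}
a) Diagonalize $M_n$ and use its stabilizer to move $w$ into $\R_+^q$. This selects a unique point of the orbit. The parameter $\mu$ is recovered from the roots above and \eqref{norm}.

b) By the choice of $O$, the image lies in $Y_{n+1}$. The points of $Y_{n+1}$ on one $U(m)$-orbit, with a given order of the eigenvalues, differ by a unique $\varphi$. Together with a), this shows that $\Psi$ is an open embedding. Under a variable unitary matrix $g$, the form $\vartheta$ changes by $\Im\tr(g^{-1}dg\,M)$. The real vector $w$ and the real matrix $O$ therefore contribute nothing, while the diagonal factor contributes $\la\cdot d\varphi$.

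c) The vector $\eps w$ is analytic, and it equals the unit vector $\sqrt p$ at $\eps=0$.
\end{proof}

Let $T_\mu$ be the continuation of $T$ with the same frequency $\om$. Put
$$\Omega(\mu)=\langle\partial W/\partial\la\rangle_{T_\mu},\qquad\Delta(\mu)=\det(\partial\Omega/\partial\la).$$
For $\eps>0$ let $\widehat T_\mu\subset Y_{n+1}$ consist of the points $\Psi(y,\la,\varphi)$ with $y\in T_\mu$ and arbitrary $\varphi$.

\begin{lem}\label{lift}
If $\Delta(\mu)\ne0$ and $(\om,\Omega(\mu))$ is Diophantine, then $\widehat T_\mu$ is a KAM torus. If this torus is integrable, then so is $T_\mu$.
\end{lem}

\begin{proof}
Subtracting $D^{-1}(\partial W/\partial\la-\Omega)$ from $\varphi$ makes the flow linear. Consider a bounded solution $(\delta y,\delta\la,\delta\varphi)$ of the linearized equation. Differentiating the family of tori in the direction $\delta\la$ gives a second solution. Its $y$-component is bounded, and its $\varphi$-component is $t\,(\partial\Omega/\partial\la)\delta\la+O(1)$. The difference of the two solutions has zero $\la$-component and bounded $y$-component. Since $T_\mu$ is a KAM torus, this difference is tangent to $\widehat T_\mu$, hence bounded. Therefore $\delta\la=0$, and the first solution is tangent to $\widehat T_\mu$.

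If $\widehat T_\mu$ is integrable, the integrals $\la$ are constant on the Lagrangian tori of Lemma \ref{restr}. Complete them to a coordinate system on the space of these tori. The added functions commute with $\la$, so they do not depend on $\varphi$. At fixed $\la$ they are the required integrals of $H_\mu$.
\end{proof}

\subsection*{Separated tori}

We use tori on which the Jacobi vectors have very different lengths and are almost orthogonal.

\begin{defn}
A torus in $Y_n$ is \emph{$\delta$-separated} if at all its points $|\ka_{i+1}|<\delta|\ka_i|$ for $i<r$, and, for all $i\le r$ and $l<n$, the number $\gamma_l|w_l^i|^2/\ka_i$ differs by less than $\delta$ from $1$ if $l=n-i$, and from $0$ otherwise.
\end{defn}

\begin{lem}\label{sep}
Let $T$ be $\delta$-separated and $S_{n+1}\ne0$. One can choose $\la'_0$ so that the inequalities of $\delta$-separation in $Y_{n+1}$ hold at $\Psi(y,\la,\varphi)$ for all $(y,\mu)$ near $T\times\{\mu_0\}$ with $\eps>0$.
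\end{lem}

\begin{proof}
At $\eps=0$ the first row of $O$ is $\sqrt p$. The other rows are the eigenvectors of the compression of $\diag\ka$ to $(\sqrt p)^\perp$, and the eigenvalues are $\la'$. Choose a positive $p$ close to $(0,\dots,0,1)$. Then, for $i<q$, the number $\la_{i+1}$ is close to $\ka_i$, and row $i+1$ is close to $\pm e_i$. So the conditions on $\la'$ and on coordinates $2,\dots,q$ of the old Jacobi vectors are inherited from $T$.

As $\eps\to0$, the old vectors stay bounded and $|\la_1|\to\infty$. The first row of the identity $\gamma(Ow)(Ow)^T=\diag\la-O(\diag\ka)O^T$ shows that $\gamma|(Ow)^1|^2/\la_1\to1$ and that the other coordinates of $Ow$ tend to zero. This gives the remaining conditions.
\end{proof}

\section{Nondegeneracy of the new frequencies}

Since the strengths are arbitrary, we cannot rely on the leading term of $\Delta$ in $\eps$ being nonzero. Instead we continue $\Delta$ to large complex $\la'$, where first-order averaging becomes exact.

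\begin{prop}\label{twist}
There is $\delta>0$, depending only on $m$ and the strengths, such that for every $\delta$-separated KAM torus $T\subset Y_n$, $2\le n<N$, and every $\mu_0$ as above, the analytic function $\Delta$ is not identically zero near $\mu_0$.
\end{prop}

\begin{proof}
\emph{Step 1: a complex limit.} Put $s=q-1\ge1$. For small $c>0$ consider the connected complex domain
$$|\Re\la_l-\la_{0,l}|<\Im\la_l+c\quad(l\ge2),\qquad|\eps|^2\prod_{l\ge2}(1+|\la_l|)<c .$$
In it the $\la_l$ stay away from the $\ka_i$. By \eqref{w} and \eqref{norm}, the continuation of $\eps^2|w-y_j|^2$ is $1+O(\sqrt c)$. So $W$ is holomorphic and uniformly $O(\eps^{2a})$ on a fixed complex neighborhood of $T$. By Lemma \ref{kam}, $T_\mu$ and $\Delta$ continue holomorphically to the whole domain.

Set $\eps^{-2}=\rho^sx_1$ and $\la_l=\rho x_l$, with $x_2,\dots,x_q$ near the imaginary unit and $x_1$ large. Let $\rho\to+\infty$. Then $T_\mu\to T$, and locally uniformly
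$$\rho^{sa}W\to\Gamma_{n+1}t^{-a}\sum_j\Gamma_j\big(1-2\sqrt X\Lambda(y_j)\big)^{-a}.$$
Here $t=x_1$ for $s\ge2$, $t=x_1+x_2/\gamma$ for $s=1$, and
$$X=\frac{(-1)^sx_1\cdots x_q}{t^2},\qquad
\Lambda(y_j)=\sum_{i\le r}\sqrt{c_i}\,\Re y_j^i,\qquad c_i=\prod_{l\le q,\ l\ne i}(\ka_i-\ka_l)^{-1}.$$
By $\T^r$-invariance, the signs of the square roots do not affect averages over $T$. The rescaled $\Omega$ thus converges, with its derivatives, to the gradient of
$$f(x)=t^{-a}\phi(X),\qquad\phi(X)=\sum_j\Gamma_j\big\langle(1-2\sqrt X\Lambda(y_j))^{-a}\big\rangle_T .$$
Note that $\phi$ is a power series in $X$ with $\phi(0)=S_n\ne0$. It suffices to show that the Hessian determinant of $f$ is not identically zero. In the neutral step the Hessian is taken in $x_2,\dots,x_q$ only.

\emph{Step 2: when this Hessian is degenerate.} Let $s\ge2$ and $\phi=S_n+\phi_kX^k+\dots$ with $\phi_k\ne0$, $k\ge1$. As $x_1\to\infty$, the entry $f_{x_1x_1}$ has exact order $x_1^{-a-2}$, and $f_{x_1x_l}=O(x_1^{-a-k-1})$ for $l\ge2$. The remaining block is asymptotic to a nonzero multiple of $x_1^{-a-k}$ times the Hessian of $(x_2\cdots x_q)^k$. The latter is nondegenerate, since $ks\ne1$. So both this block and the full Hessian are nondegenerate. Hence for $s\ge2$ degeneracy forces $\phi$ to be constant.

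For $s=1$ in the neutral step, degeneracy forces $\phi''=0$.

For $s=1$ and $1/\gamma\ne0$, the function $f$ of two variables is homogeneous of degree $-a$. Its Hessian is identically degenerate only if $f^{-1/a}$ is linear. With $v=-4X/\gamma$ we have $\sqrt{1-v}=(x_1-x_2/\gamma)/t$, so this means that
\begin{equation}\label{power}
\phi(-\gamma v/4)=S_n\big(1-\beta+\beta\sqrt{1-v}\big)^{-a}
\end{equation}
for a constant $\beta$, which is determined by $\phi'(0)$.

\emph{Step 3: the limit $\delta\to0$.} Suppose that degeneracy occurs for a sequence of $\delta$-separated tori in $Y_n$ with $\delta\to0$. Along this sequence
$$c_i\ka_i\sim(-1)^{i-1}(\ka_1\cdots\ka_{i-1})^{-1}\ka_i^{\,i-s}.$$
Put $\chi=c_s\ka_s$, and note that $\chi\to1$ if $s=1$. The ratio $c_i\ka_i/\chi$ tends to $-1$ for $i=s-1$, and to $0$ for $i\ne s-1,s$. By $\T^r$-invariance, the arguments of the $w_{n-i}^i$ are independent and uniformly distributed on $T$. So the Taylor coefficients of $\phi(X/\chi)$ converge to those of
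$$\phi_\infty(X)=\sum_j\Gamma_j\big\langle(1-2\sqrt X\Lambda_j)^{-a}\big\rangle,\qquad
\Lambda_j=B_{jl}\cos\psi+iB_{j,l+1}\cos\psi' .$$
Here $l=n-s$, $B_{jk}=b_{jk}/\sqrt{\gamma_k}$, the average is over $\psi$ and $\psi'$, and the second term of $\Lambda_j$ is absent if $s=1$. The conditions of Step 2 pass to $\phi_\infty$.

Let $s\ge2$. If $\phi_\infty$ is constant, then so is
$$\sum_j\Gamma_j\langle e^{x\Lambda_j}\rangle=\mathrm{const}+\Gamma_{l+2}I_0(iB_{l+2,l+1}x)+I_0(iB_{1,l+1}x)\,g(x),$$
where $g(x)=S_lI_0(B_{1l}x)+\Gamma_{l+1}I_0(B_{l+1,l}x)$ and $I_0$ is the modified Bessel function. Let $x\to\infty$ along a ray on which $ix/\sqrt{\gamma_{l+1}}$ is real. Since $I_0(\xi)\sim e^{|\xi|}/\sqrt{2\pi|\xi|}$ for real $\xi$, we get $g(x)\sim Ce^{c|x|}$ with $C\ne0$ and $c$ real.

On this ray the two arguments in $g$ are either both real or both imaginary. In the first case $\sqrt{|x|}\,g(x)$ is asymptotic to a nonzero multiple of an exponential. In the second case it is bounded and does not tend to zero. Here we use that $S_l$, $\Gamma_{l+1}$ and their sum are nonzero. Both cases contradict $g(x)\sim Ce^{c|x|}$.

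Let $s=1$. Then
$$\phi_\infty(X)=S_{n-1}F(4B_{1l}^2X)+\Gamma_nF(4B_{nl}^2X),\qquad F(\xi)=\langle(1-\sqrt\xi\cos\psi)^{-a}\rangle .$$
The function $F$ is holomorphic in the unit disc, and $F(\xi)\sim C(1-\xi)^{1/2-a}$ as $\xi\uparrow1$. The numbers $B_{1l}^2$ and $B_{nl}^2$ are real and have the same sign. Hence $\phi_\infty$ is holomorphic in a disc $|X|<|X_0|$ and blows up at $X_0$ with exact order $a-\frac12$. This excludes $\phi_\infty''=0$.

Suppose that $\phi_\infty$ satisfies \eqref{power}. Then $\beta\ne0$, so the right side is singular at $v=1$. At all other points with $|v|\le1$ it is meromorphic. So $X_0$ corresponds to $v=1$, which requires $\beta=1$ and $a-\frac12=\frac a2$. Thus $a=1$ and $F(\xi)=(1-\xi)^{-1/2}$. Now \eqref{power} forces $-\gamma B_{1l}^2=-\gamma B_{nl}^2=1$, that is, $S_{n-1}=\Gamma_n=-\Gamma_{n+1}$. By \eqref{order} this is possible only for $n=2$.

\emph{Step 4: the exceptional triple.} It remains to treat $m=n=2$ with strengths proportional to $(1,1,-1)$. We may take them equal to $(1,1,-1)$, and we compute $\Delta$ directly. Here $y_1=-y_2=(\sqrt{\ka/2}\,e^{i\theta},0)$, where $(\ka,\theta)$ are action-angle variables. By \eqref{w},
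$$|w\mp y_1|^2=\tfrac12\big|\sqrt{\ka-\la_1}\mp\sqrt{\ka-\la_2}\,e^{i\theta}\big|^2 .$$
With $\rho=\la_2-\la_1\to+\infty$, the expansion of the Poisson kernel gives
$$H_\mu=\frac1{2\ka}-\frac4\rho-\frac8\rho\sum_{k\ge1}\Big(\frac{\ka-\la_2}{\ka-\la_2+\rho}\Big)^k\cos2k\theta .$$
A perturbation $P$ of $h_0(\ka)$ with zero mean changes the energy, as a function of the action $J$, by $-\frac12\partial_J(\langle P^2\rangle/h_0')$ to second order. So the energy is
$$h(J,\rho,\la_2)=\frac1{2J}-\frac4\rho+\frac{32}{\rho^4}\,\partial_J\big(J^2(J-\la_2)^2\big)+O(\rho^{-5}),$$
and it is analytic in $(J,1/\rho,\la_2)$. Its Hessian determinant is asymptotic to $J^{-3}\cdot(-8\rho^{-3})\cdot128J\rho^{-4}\ne0$. Since $\Delta$ is this determinant divided by $h_{JJ}$, the proof is complete.
\end{proof}

\section{Three vortices in the field of a fourth}

\begin{prop}\label{four}
Let $n=3$, and let a KAM family in $Y_3$ consist of $\delta$-separated tori, with $\delta$ small. Then alternative b) of Theorem \ref{dich} does not hold for the family $H_\mu$.
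\end{prop}

\begin{proof}
Suppose that it holds. The set $\mathcal U=K(\T^3\times B\times\{\mu_0\})\subset Y_3$ is foliated by invariant Lagrangian tori. The integrals $\ka_1,\ka_2$ are constant on these tori, so the tori are $\T^2$-invariant. Shrink $B$ so that all of them are $\delta$-separated. Extend the three frequencies to $U(m)$-invariant functions $I=(I_1,I_2,I_3)$ on the open set $U(m)\cdot\mathcal U\subset E_3$. They commute with $H_3$, and on $\mathcal U$ their Hamiltonian fields span the tangent spaces of the tori.

\emph{Step 1: the Kelvin transform.} Put $\ell=w/|w|^2\in\R^{2m}$. Then
$$W=\Gamma_4|\ell|^{2a}\sum_{j\le3}\Gamma_j\big(1-2\,\ell\cdot z_j+|\ell|^2|z_j|^2\big)^{-a}=|\ell|^{2a}\sum_{k\ge0}V_k(z,\ell),$$
where $V_k$ is a homogeneous polynomial of degree $k$ in $\ell$. It is \emph{harmonic} in $\ell$, because $2a=2m-2$.

The Poisson brackets of the components of $\ell$ are homogeneous polynomials of degree four (zero in the neutral step). So the Poisson structure and $H_4$ extend smoothly to $\ell=0$. Also $\{|\ell|^2,\cdot\}=-|\ell|^4\{|w|^2,\cdot\}$, and the Hamiltonian field of $|w|^2$ is a multiple of the rotation field $i\ell$. Hence, for Taylor series in $\ell$ with coefficients smooth in $z$,
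\begin{equation}\label{ideal}
\{|\ell|^{2a}f,|\ell|^{2a}g\}\ \text{ is divisible by }\ |\ell|^{4a}.
\end{equation}

We prove by induction on $k$ that near $\ell=0$ there is a $U(m)$-equivariant Poisson map $\Phi=\id+O(|\ell|^2)$ for which the Taylor series of $H_4\circ\Phi$ is
\begin{equation}\label{nf}
H_3+|\ell|^{2a}\sum_jR_j,\qquad\{I,R_j\}=0\ \ (j<k),\qquad R_j\equiv V_j\bmod|\ell|^2\ \ (j\ge k).
\end{equation}
Here $R_j$ is $U(m)$-invariant and homogeneous of degree $j$ in $\ell$. The ball $B$ shrinks at each step, but it keeps more than half of its original radius. For $k=0$ take $\Phi=\id$. Assume \eqref{nf} for some $k$.

\emph{Step 2: resonant harmonics vanish.} Let $\om\in B$ be a periodic frequency, with period $t_0$. For any $\theta$ and $\mu=(\eps,\la')\in\mathcal B$ with $\eps>0$, the curve $K(\theta+t\om,\om,\mu)$ is a $t_0$-periodic trajectory of $H_\mu$. By Proposition \ref{red}, it lifts to a motion of four vortices which starts at $(y,w(y,\mu))$, where $y=K(\theta,\om,\mu)$, and which returns to the same $U(m)$-orbit at time $t_0$. So the invariant functions $I\circ\Phi^{-1}$ take equal values at times $0$ and $t_0$. Their time derivative is given by
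$$\{I,H_4\circ\Phi\}=|\ell|^{2a}\{I,R_k\}+O(|\ell|^{2a+k+1}).$$

As $\eps\to0$, along this motion $\ell/\eps\to\sqrt p$, and $z(t)$ tends to a trajectory $y(t)$ of $H_3$ on the torus of frequency $\om$. For $\la'$ near $\la_0'$, every trajectory on that torus arises in this way. Dividing by $\eps^{2a+k}$, we obtain
\begin{equation}\label{mel}
\int_0^{t_0}\{I,R_k\}(y(t),\ell)\,dt=0
\end{equation}
for $\ell=\sqrt p$. As $\la'$ varies, $\sqrt p$ fills an open subset of the unit sphere of $\R^q$. The integral is a homogeneous polynomial in $\ell$, so \eqref{mel} holds for all $\ell\in\R^q$. The group $\T^2\times U(m-2)$ preserves the torus and moves any $\ell\in\C^m$ into $\R^q$. Hence \eqref{mel} holds for all $\ell$.

Thus the time average of $R_k$ is constant on each periodic torus. Expand $R_k=\sum_{\mathbf n\in\Z^3}R_{k,\mathbf n}(\om,\ell)e^{i\mathbf n\cdot\theta}$ on $\mathcal U$. Periodic frequencies are dense in each resonant plane, so
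\begin{equation}\label{res}
R_{k,\mathbf n}(\om,\cdot)=0\quad\text{whenever }\mathbf n\ne0,\ \ \mathbf n\cdot\om=0 .
\end{equation}

\emph{Step 3: the induction step.} By \eqref{res} and Hadamard's lemma, $R_{k,\mathbf n}/(\mathbf n\cdot\om)$ is smooth for $\mathbf n\ne0$. On a slightly smaller ball its $C^j$ norm is at most $C_j\|R_{k,\mathbf n}\|_{C^{j+1}}$, with $C_j$ independent of $\mathbf n$. So the equation $\{H_3,G\}=\langle R_k\rangle-R_k$ has a smooth solution $G$ on $\mathcal U$ with zero mean, which is a homogeneous polynomial of degree $k$ in $\ell$. This solution is unique. It is therefore invariant under $\T^2\times U(m-2)$, and it extends to a $U(m)$-invariant function.

Compose $\Phi$ with the time-one map of $|\ell|^{2a}G$. This replaces $R_k$ by $\langle R_k\rangle$. By \eqref{ideal}, all other new terms of the Lie series are divisible by $|\ell|^{4a}$, and their degree exceeds $2a+k$. This proves \eqref{nf} for $k+1$.

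\emph{Step 4: the averaged vorticity.} Now \eqref{res} holds for all $k$ on a common ball. By \eqref{nf}, the resonant Fourier coefficients of $V_k$ are divisible by $|\ell|^2$. A harmonic polynomial divisible by $|\ell|^2$ is zero. So on a periodic torus the time averages of all the $V_k$ do not depend on the trajectory.

Fix such a trajectory $y(t)$, and consider the signed measure
$$\nu=\frac1{t_0}\int_0^{t_0}\sum_{j\le3}\Gamma_j\,\delta_{y_j(t)}\,dt$$
on $\R^{2m}$. For $g\in\T^2$ the trajectory $gy(t)$ lies on the same torus. So the Newtonian potential of $\nu-g_*\nu$ vanishes near infinity. This measure is carried by finitely many closed analytic curves, whose complement is connected and has full measure. The potential is harmonic on this complement, so it vanishes almost everywhere. Taking its Laplacian, we get $\nu=g_*\nu$.

The support of $\nu$ is the union of the three curves $y_j(t)$. This is clear if $\Gamma_3>0$, since $\Gamma_1,\Gamma_2>0$. If $\Gamma_3<0$, then $|\Gamma_3|<S_2$ by \eqref{order}. For small $\delta$, the ratio $|y_j|/\sqrt{\ka_1/\gamma_2}$ stays close to $|\Gamma_3|/S_3$ for $j=1,2$ and to $S_2/S_3$ for $j=3$. So the third curve misses the other two, and there is no cancellation.

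The $\T^2$-orbit of a point of $\C^2$ with two nonzero coordinates is two-dimensional, so it cannot lie in this support. Hence each $y_j(0)$ lies on a coordinate axis of $\C^2$. Since $\sum_{j\le3}\Gamma_jy_j=0$, all three lie on the same axis. Then $M_3$ has rank at most one, whereas it has rank two on $Y_3$. This is a contradiction.
\end{proof}

\section{Non-integrability of four or more vortices}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta$ as in Propositions \ref{twist} and \ref{four}. We show by induction that for $2\le n<N$ \emph{the manifold $Y_n$ contains a KAM family of $\delta$-separated tori, none of which is integrable if $n\ge4$}. For $n=2$ we have $H_2=\Gamma_1\Gamma_2(\ka_1/\gamma_1)^{-a}$, and the circles $\ka_1=\mathrm{const}$ give such a family.

Suppose that the family is given for some $n<N$. Let $\om_0$ be a density point of its frequency set $A$. Choose $\mu_0$ for $T_{\om_0}$ by Lemma \ref{sep}; in the neutral step any admissible $\mu_0$ will do. Consider the tori $T_{\om,\mu}$ of $H_\mu$. Alternative b) of Theorem \ref{dich} is excluded by Proposition \ref{four} if $n=3$, and by the induction hypothesis if $n\ge4$. So for $n\ge3$ and all $\mu$ outside a null set, none of the $T_{\om,\mu}$ is integrable.

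By Proposition \ref{twist}, there is $\mu_1$ close to $\mu_0$, with $\eps>0$, such that $\Delta(\om_0,\mu_1)\ne0$. For all $\om\in A$ near $\om_0$, the map $\la\mapsto\Omega$ is then a diffeomorphism on a fixed neighborhood of $\mu_1$. For each such $\om$, the vector $(\om,\Omega)$ is Diophantine for almost all $\Omega$, and hence for almost all $\mu$ in this neighborhood. So near $(\om_0,\mu_1)$ there is a compact set $Z\subset A\times\mathcal B$ of positive measure such that
\begin{itemize}
\item $\Delta\ne0$ on $Z$;
\item $(\om,\Omega)$ is Diophantine on $Z$, with uniform constants;
\item if $n\ge3$, no torus $T_{\om,\mu}$ with $(\om,\mu)\in Z$ is integrable.
\end{itemize}
By Lemma \ref{lift}, the $\widehat T_{\om,\mu}$ with $(\om,\mu)\in Z$ are KAM tori, and they are not integrable if $n\ge3$. If $n+1<N$, they are $\delta$-separated, and their frequencies $(\om,\Omega)$ fill a compact set of positive measure. This completes the induction.

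Now apply the same construction for $n=N-1\ge3$. Let $\mathcal K$ consist of all configurations which, modulo translations and $U(m)$, have coordinates $(y,\mu)$ with $y\in T_{\om,\mu}$ and $(\om,\mu)\in Z$. This set has positive measure, by Corollary \ref{meas}, Fubini's theorem and Proposition \ref{red}a). A unitary motion takes the closure of any trajectory in $\mathcal K$ to one of the tori $\widehat T_{\om,\mu}\subset Y_N$. This proves a).

Suppose that b) fails at a point of such a torus. If $S_N\ne0$, then $Y_N$ is an invariant symplectic submanifold of the full phase space. By Lemma \ref{restr}, $\widehat T_{\om,\mu}$ is integrable, a contradiction.

If $S_N=0$, the integrals are functions on $E_{N-1}\times\C^m$. Their restrictions to $w=e_1/\eps$ commute and have rank at least $mN-2m=\frac12\dim E_{N-1}$. Lemma \ref{restr}, applied in $E_{N-1}$, gives the same contradiction.
\end{proof}

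\begin{remark}
The assumption $m\ge2$ is essential to our proof. The factor $|\ell|^{2a}$ is what separates the first order of perturbation theory from the higher orders in \eqref{nf}, and the logarithmic potential has no such factor. So we do not obtain smooth non-integrability of planar vortices of arbitrary strengths. The theorem also does not exclude an incomplete set of additional integrals. In the neutral case it makes no claim about integrals which are not translation invariant.
\end{remark}

\end{document}
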